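\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\title{Orbit equivalence in the fibres of the Elliott invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

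\begin{abstract}
We determine the Borel cardinality of isomorphism in every fibre of the Elliott invariant. If $B$ is a unital classifiable C$^*$-algebra, stably finite or purely infinite, then isomorphism of the unital simple separable nuclear C$^*$-algebras $A$ with $A\otimes\cZ\cong B$ is a complete orbit equivalence relation. In particular, this maximal complexity occurs among monotracial algebras with the $K$-theory of the complex numbers, and among $KK$-contractible algebras. As a by-product, the Elliott invariant and the first-order theory together do not determine a simple nuclear C$^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Elliott program seeks to classify simple separable nuclear C$^*$-algebras by $K$-theory and traces, and Borel reducibility measures how complicated any such classification must be. For equivalence relations $E$ and $F$ on standard Borel spaces, $E$ is \emph{Borel reducible} to $F$ if there is a Borel map $f$ with $xEy\iff f(x)Ff(y)$. We call $E$ a \emph{complete orbit equivalence relation} if it is Borel reducible to the orbit relation of a Polish group action, and every such orbit relation is Borel reducible to $E$.

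Farah, Toms and T\"ornquist \cite[Theorem 1.1]{FTT} proved that isomorphism of unital simple separable nuclear C$^*$-algebras is not classifiable by countable structures, and that it is Borel reducible to an action of $\mathrm{Aut}(\cO_2)$. The upper bound was extended to all separable C$^*$-algebras in \cite{EFPRTT}. Sabok \cite{Sabok} closed the gap by showing that isomorphism of simple AI algebras is a complete orbit equivalence relation. Zielinski \cite{Ziel} then proved the same for homeomorphism of compact metric spaces.

In these lower bounds for simple algebras, the complexity is carried by the trace simplex. They say nothing about the information that the Elliott invariant loses. Some information is lost, by the examples of R{\o}rdam \cite{Ror} and Toms \cite{Toms}. Uncountable families with a common invariant have been distinguished by the radius of comparison and its refinements \cite{Toms2,HP,EN}, and some Villadsen algebras are classified once such data are added \cite{ELN,EN}. Hirshberg and Phillips asked for the complexity of isomorphism when the Elliott invariant is fixed, together with the radius of comparison and under the assumption of stable rank one \cite[Problem 4.5]{HP}.

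The aim of this paper is to determine the complexity when $K$-theory and traces are fixed. We use the invariant $KT_u(A)$ of \cite{CGSTW}, which consists of $K_0(A)$, $[1_A]$, $K_1(A)$, the trace simplex $T(A)$, and the pairing between $K_0(A)$ and $T(A)$. It is unchanged by tensoring with the Jiang--Su algebra $\cZ$. A C$^*$-algebra is \emph{classifiable} if it is simple, separable, nuclear and $\cZ$-stable and satisfies the UCT. The classification theorem states that unital classifiable algebras are determined up to isomorphism by $KT_u$; see \cite[Theorem A]{CGSTW} and the references there.

\begin{definition}
Let $\Gamma=\mathcal B(H)^{\N}$ be the standard Borel space of separable C$^*$-algebras used in \cite{FTT}. The \emph{fibre} over a unital classifiable algebra $B$ is
\[
\cF(B)=\{\gamma\in\Gamma: C^*(\gamma)\text{ is unital, simple and nuclear, and }C^*(\gamma)\otimes\cZ\cong B\}.
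\]
\end{definition}

All members of $\cF(B)$ have the invariant of $B$, and up to isomorphism $B$ is the only $\cZ$-stable member. Our main result, proved in \S\ref{s.red}, says that every fibre is as complicated as the class of all separable C$^*$-algebras.

\begin{theorem}\label{t.main}
For every unital classifiable C$^*$-algebra $B$, isomorphism on $\cF(B)$ is a complete orbit equivalence relation. More precisely, there is a Borel map $K\mapsto A_K$ from the nonempty compact subsets of the Hilbert cube into $\cF(B)$ such that
\[
A_K\cong A_L\iff K\text{ is homeomorphic to }L.
\]
The algebras $A_K$ satisfy the UCT and all have the same Elliott invariant, including the order on $K_0$. If $B$ is stably finite, they are approximately subhomogeneous and have infinite radius of comparison.
\end{theorem}

The cases $B=\cZ$ and $B=\cO_2$ give the first part of the following corollary. The last part answers a question from the introduction of \cite{FHL}.

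\begin{corollary}\label{c.main}
Among unital simple separable nuclear C$^*$-algebras:
\begin{enumerate}
\item isomorphism is a complete orbit equivalence relation on the algebras with a unique trace and the ordered $K$-theory of $\C$, and also on the $KK$-contractible algebras;
\item no fibre $\cF(B)$ is classified by the Elliott invariant together with a Borel assignment of countable structures;
\item every fibre contains non-isomorphic, elementarily equivalent algebras with the same Elliott invariant.
\end{enumerate}
\end{corollary}

We do not prescribe the positive cone of $K_0(A_K)$ beyond its independence of $K$, and we do not obtain stable rank one. Thus \cite[Problem 4.5]{HP} remains open as stated; see \S\ref{s.problems}.

To prove Theorem \ref{t.main} we construct algebras with a distinguished compact set of pure states $X\times P$, where $P$ has the cohomology of a product of projective spaces. An Euler class argument forces any two such sets in the same algebra to intersect. A connectedness lemma shows that each fibre of the intersection has exactly one essential part, and this allows us to recover $K$ from the algebra.

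Twisting point evaluations by line bundles over projective spaces is due to Villadsen \cite{Vill}, and its use in traceless algebras is due to R{\o}rdam \cite{Ror}. Related constructions have recently given simple algebras that are not singly generated \cite{ELN2} or not isomorphic to their opposites \cite{Mor}. The latter paper also uses power maps of projective spaces to make $K$-classes divisible, as we do in Lemma \ref{l.step}. Coding a closed set by isolated points follows \cite{Ziel}.

The paper is organized as follows. Section \ref{s.spaces} prepares the compact spaces, and Section \ref{s.rigid} proves the rigidity theorem. In Section \ref{s.red} we state the existence theorem and deduce the results above. The existence theorem is proved in Section \ref{s.finite} for stably finite $B$ and in Section \ref{s.infinite} for purely infinite $B$. Section \ref{s.problems} lists open problems.

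\section{Parameterizing compact spaces}\label{s.spaces}

Write $\I$ for the Hilbert cube, $H^*$ for rational \v{C}ech cohomology, and $\Clop(X)$ for the Boolean algebra of clopen subsets of $X$.

\begin{lemma}\label{l.XK}
There is a Borel map $K\mapsto X_K$ on the nonempty compact subsets of $\I$ such that:
\begin{enumerate}
\item $H^q(X_K)=0$ for $q>0$, and the atoms of $\Clop(X_K)$ are singletons;
\item the accumulation points of the set of isolated points of $X_K$ form a copy of $K$;
\item if $K$ and $L$ are homeomorphic, so are $X_K$ and $X_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Kuratowski--Ryll-Nardzewski theorem, choose in a Borel way a dense sequence $(a_n(K))$ in $K$ in which each term is repeated infinitely often. Inside $[0,1]\times\I\times[0,1]\cong\I$ put
\[
X_K=\{(t,tx,0):t\in[0,1],\ x\in K\}\cup\{(1,a_n(K),1/n):n\geq1\}.
\]
The first set is contractible, has more than one point and is not open in $X_K$. Its complement is discrete. This gives (1) and (2). If $h:K\to L$ is a homeomorphism, a back-and-forth argument gives a permutation $\sigma$ with $\operatorname{dist}(h(a_n(K)),a_{\sigma(n)}(L))\to0$. The cone of $h$ and $\sigma$ together define a homeomorphism $X_K\to X_L$.
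\end{proof}

Our constructions use evaluations at finite sets of points. The next lemma, a variant of Klee's extension trick \cite{Klee}, makes these sets invariant.

\begin{lemma}\label{l.Omega}
There are a contractible compact metrizable space $\Omega\supseteq\I$, a group $G$ of homeomorphisms of $\Omega$, and finite $G$-invariant sets $\Omega_1\subseteq\Omega_2\subseteq\dots\subseteq\Omega\setminus\I$ with dense union, such that any two homeomorphic closed subsets of $\I$ are in the same $G$-orbit.
\end{lemma}

\begin{proof}
Let $\mathbb T=(\mathbb R/\Z)^\N$. Choose finite subgroups $H_n$ and maps $r_n:\mathbb T\to H_n$ converging uniformly to the identity. Put
\[
\Omega'=(\mathbb T^2\times\{0\})\cup\bigcup_n(H_n^2\times\{1/n\}),
\]
and identify $\I$ with $[0,\frac12]^\N\times\{0\}\times\{0\}$. For continuous $f:\mathbb T\to\mathbb T$, the shear $(x,y)\mapsto(x,y+f(x))$ extends to a homeomorphism of $\Omega'$, given on $H_n^2$ by $(x,y)\mapsto(x,y+r_nf(x))$. Let $G$ be generated by these maps and the flip.

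Given a homeomorphism $h$ between closed subsets of $\I$, extend $h$ and $h^{-1}$ to continuous maps $f,f':\mathbb T\to[0,\frac12]^\N$. The shear by $f$, the flip and the shear by $-f'$ send $(x,0)$ successively to $(x,h(x))$, $(h(x),x)$ and $(h(x),0)$. Let $\Omega$ be the cone over $\Omega'$. Let $\Omega_n$ consist of the points over $\bigcup_{j\le n}H_j^2\times\{1/j\}$ whose cone parameter is a positive multiple of $1/n!$.
\end{proof}

\section{A rigidity theorem for marked C$^*$-algebras}\label{s.rigid}

\subsection{A connectedness lemma}
In a rooted forest, write $v\le w$ if $v=w$ or $v$ is an ancestor of $w$. Given a finite forest $T$ and integers $c_w\ge0$ and $N_w>6c_w$, put
\[
R_T=\Q[h_w:w\in T]/(h_w^{N_w+1}),\qquad \ell_w=\sum_{v\le w}h_v,\qquad e=\prod_w\ell_w^{c_w}.
\]
In this subsection, degree means polynomial degree. We have $e^6\ne0$, since the monomial $\prod h_w^{6c_w}$ occurs in $e^6$ with positive coefficient.

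\begin{lemma}\label{l.conn}
Let $\alpha,\beta\in R_T$ be homogeneous of the same degree as $e$, with $\alpha+\beta=e$ and $\alpha\beta=0$. Then one of $e^2\alpha$, $e^2\beta$ equals $e^3$, and the other is zero.
\end{lemma}

\begin{proof}
The $\ell_w$ are coordinates on the polynomial ring, and $\partial/\partial\ell_w=\partial/\partial h_w-\sum_v\partial/\partial h_v$, where $v$ runs over the children of $w$. Let $I_w$ be the ideal generated by $h_w^{N_w}$ and by $h_v^{N_v}$ for these children. Then $D_w=\ell_w\,\partial/\partial\ell_w$ is a derivation $R_T\to R_T/I_w$, and $D_we=c_we$.

Put $\gamma=\alpha-\beta$, so that $\gamma^2=e^2$. Differentiating and multiplying by $\gamma$ gives $e^2D_w\gamma=c_we^2\gamma$. With $b_w=3c_w$, the element $g=e^2\gamma$ therefore has degree $\sum b_w$ and satisfies
\begin{equation}\label{e.ode}
D_wg\equiv b_wg\pmod{I_w}
\end{equation}
for every $w$. We claim that $g=\lambda e^3$ for a scalar $\lambda$. Multiplying by $\gamma$ then gives $e^4=\lambda^2e^4$, so $\lambda=\pm1$ and the lemma follows.

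Assume $g\neq0$. We delete leaves one at a time. At each step we have a forest $T'$, a nonzero homogeneous $g'\in R_{T'}$, and a list of relations $\ell_v^sg'=0$, initially empty. A vertex is \emph{frozen} if it is $\le v$ for some $v$ in this list. We maintain that $g'$ satisfies \eqref{e.ode}, relative to $T'$, at all unfrozen vertices.

If some vertex is unfrozen, there is an unfrozen leaf $w$. Write $N=N_w$, $b=b_w$, $a=\ell_w-h_w$ and $g'=\sum_ig_ih_w^i$. Equation \eqref{e.ode} at $w$ reads
\[
(i-b)g_i+(i+1)ag_{i+1}=0\qquad(0\le i<N).
\]
There are two cases.
\begin{enumerate}
\item[(i)] If $g_N=0$, these equations give $g'=\ell_w^bg_b$. Delete $w$ and replace $g'$ by $g_b$.
\item[(ii)] If $g_N\ne0$, they give $a^{N-b}g_N=0$. Delete $w$ and replace $g'$ by $g_N$. If $w$ has a parent $v$, add the relation $\ell_v^{N-b}g_N=0$ to the list.
\end{enumerate}
The old relations, and the equations at unfrozen vertices other than the parent of $w$, do not involve $h_w$. They pass to each coefficient $g_i$. In case (ii) the parent becomes frozen. In case (i) the derivation at the parent annihilates $\ell_w$. Since $b<N$, comparing coefficients of $h_w^b$ shows that $g_b$ inherits the equation at the parent, if there was one.

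The process ends when every vertex of $T'$ is frozen. If case (ii) never occurred, then $T'=\emptyset$ and $g$ is a multiple of $e^3$. Otherwise, let $\sigma>0$ be the sum of $N_w-b_w$ over the steps of type (ii). Then
\begin{equation}\label{e.deg}
\deg g'=\sum_{w\in T'}b_w-\sigma.
\end{equation}
The leaves $v_1,\dots,v_r$ of $T'$ carry relations $\ell_{v_i}^{s_i}g'=0$ with $\sum s_i\le\sigma$. Partition $T'$ into the chains $C_i=\{w\le v_i\}\setminus\bigcup_{j<i}C_j$, and grade $R_{T'}$ by the degrees in these $r$ groups of variables. Let $g''$ be the nonzero component of $g'$ of lexicographically least multidegree $(d_1,\dots,d_r)$. Since $\ell_{v_i}-\sum_{w\in C_i}h_w$ involves only earlier chains, $(\sum_{w\in C_i}h_w)^{s_i}g''=0$. The hard Lefschetz theorem for $\prod_{w\in C_i}\CP^{N_w}$ gives
\[
2d_i+s_i>\sum_{w\in C_i}N_w\ge2\sum_{w\in C_i}b_w.
\]
Hence $2\deg g'+\sigma\ge2\sum_{T'}b_w$, which also holds if $T'$ is empty. This contradicts \eqref{e.deg}.
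\end{proof}

\subsection{Markings}
We identify Hermitian bundles with their Hilbert modules of sections, and suppress pullbacks. The symbol $\theta$ denotes both the trivial line bundle and its unit section.

\begin{definition}\label{d.mark}
A \emph{marking} of a unital separable C$^*$-algebra $A$ by a nonempty compact metrizable space $X$ consists of the following.
\begin{enumerate}
\item[(M1)] A countable rooted forest $T$, integers $k_w\ge0$ and $N_w>60k_w$, a compact metrizable space $P$ with $H^*(P)=\Q[h_w:w\in T]/(h_w^{N_w+1})$ and $h_w\in H^2(P)$, and line bundles $\Lambda_w$ on $P$ with $c_1(\Lambda_w)=\ell_w=\sum_{v\le w}h_v$. We put $Y=X\times P$ and $\eta=\bigoplus_w\Lambda_w^{\oplus k_w}$.
\item[(M2)] A unital representation $\pi$ of $A$ on the Hilbert $C(Y)$-module $\theta\oplus\eta$, such that $\pi(A)\theta\,C(Y)$ has dense span. We put $\omega_y(a)=\langle\theta,\pi(a)\theta\rangle(y)$.
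\item[(M3)] Nilpotent elements $a_{n,i}\in A$, for $n\ge1$ and $1\le i\le10$, such that the closed faces
\[
F_n=\{\omega\text{ a state of }A:\omega(a_{n,i}^*a_{n,i})=0\text{ for all }i\}
\]
decrease, and $\mu\mapsto\int\omega_y\,d\mu(y)$ is a bijection from the probability measures on $Y$ onto $\bigcap_nF_n$.
\end{enumerate}
\end{definition}

By (M3), $y\mapsto\omega_y$ identifies $Y$ with the set of pure states in $\bigcap_nF_n$.

\begin{theorem}\label{t.rigid}
If $A$ has a marking by $X_K$ and a marking by $X_L$, then $K$ and $L$ are homeomorphic.
\end{theorem}

\begin{proof}
Put $X=X_K$ and $X'=X_L$, and use primes for the second marking. Regard $Y$ and $Y'$ as compact sets of pure states, and let $Z=Y\cap Y'$. For $W\subseteq Z$ and $x\in X$, put $W_x=W\cap(\{x\}\times P)$.

For a finite set $S\subseteq T$ closed under ancestors, let $\eta_S=\bigoplus_{w\in S}\Lambda_w^{\oplus k_w}$, and let $e_S=\prod_{w\in S}\ell_w^{10k_w}$ be the Euler class of $\eta_S^{\oplus10}$. A cohomology class is \emph{supported} in an open set if it vanishes on the complement. A closed set $W\subseteq Z$ is \emph{null} if $e_S^3|_W=0$ for some, and hence for all large, $S$.

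\smallskip\noindent\emph{Step 1: if $U\supseteq Z$ is open in $Y$, then $e_S$ is supported in $U$ for all large $S$.}
By compactness, $F_n'\cap Y\subseteq U$ for some $n$. Suppose that the $\eta$-components of the ten sections $\pi(a'_{n,i})\theta$ all vanish at $y$. Then $\theta(y)$ is an eigenvector of each of ten nilpotent operators, so it is annihilated by them, and $y\in F'_n$. Thus these components have no common zero on the compact set $Y\setminus U$. Truncating them gives a nowhere vanishing section of $\eta_S^{\oplus10}$ there.

It follows that no $Z_x$ is null. Otherwise $e_S^3$ would vanish on a closed neighbourhood of $Z_x$ in $\{x\}\times P$. For large $S$, the class $e_S$ is supported in the interior of that neighbourhood. Hence $e_S^4=0$ in $H^*(P)$, which is false.

\smallskip\noindent\emph{Step 2: the two markings have the same null sets.}
By (M2), both $(\theta\oplus\eta)|_W$ and $(\theta\oplus\eta')|_W$ are the Hausdorff completion of $A\odot C(W)$ for the inner product
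\[
\langle a\otimes f,b\otimes g\rangle(\omega)=\overline{f(\omega)}g(\omega)\,\omega(a^*b).
\]
Hence $\eta|_W\cong\eta'|_W$. As $\eta_S|_W$ is finitely generated projective, its projection to $\eta'_{S'}|_W$ is fibrewise injective for large $S'$. So $e_S|_W$ divides $e'_{S'}|_W$. The same holds with the roles reversed.

\smallskip\noindent\emph{Step 3: matching the isolated points.}
Let $W$ be clopen in $Z$. Choose disjoint open sets $U_1\supseteq W$ and $U_2\supseteq Z\setminus W$ in $Y$. By Step 1, for all large $S$ we can write
\begin{equation}\label{e.split}
e_S=\alpha+\beta,\qquad\alpha\text{ supported in }U_1,\quad\beta\text{ supported in }U_2.
\end{equation}
Then $\alpha\beta=0$. By Lemma \ref{l.XK}(1) and the K\"unneth formula, $H^*(Y)$ is the ring of locally constant functions $X\to H^*(P)$. Apply Lemma \ref{l.conn} to $\alpha(x)$ and $\beta(x)$, in a finite forest containing all the variables that occur, with $c_w=10k_w$ on $S$ and $c_w=0$ elsewhere. If $e_S^2\alpha(x)=0$, then $W_x$ is null. Otherwise $e_S^2\beta(x)=0$, and $(Z\setminus W)_x$ is null. These two sets cannot both be null, since $Z_x$ is not. Therefore
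\begin{equation}\label{e.heavy}
m(W):=\{x:W_x\text{ is not null}\}=\{x:e_S^2\alpha(x)=e_S^3\}
\end{equation}
is clopen, and $m:\Clop(Z)\to\Clop(X)$ is a Boolean homomorphism. It is onto, because $m(Z\cap(V\times P))=V$. Its kernel consists of the null clopen sets: if $m(W)=\emptyset$, then $e_S^2\alpha=0$ in $H^*(Y)$, and so $e_S^3|_W=0$.

By Step 2, $m$ and $m'$ induce an isomorphism $\Clop(X)\cong\Clop(X')$. On atoms this is a bijection $d\mapsto d'$ between the isolated points, with the property that
\[
M_d=(\{d\}\times P)\cap(\{d'\}\times P')
\]
is not null.

\smallskip\noindent\emph{Step 4: the bijection is uniformly continuous.}
We claim that for isolated points $d_1$ and $d_2$, the projections of $M_{d_1}$ and $M_{d_2}$ to $P$ intersect. If not, they have disjoint open neighbourhoods $O_1$ and $O_2$. Apply \eqref{e.split} and \eqref{e.heavy} to $W=M_{d_i}$, with $U_1\subseteq\{d_i\}\times O_i$ and a common $S$. This gives $\alpha_i\in H^*(P)$, supported in $O_i$, with $e_S^2\alpha_i=e_S^3$. Then $0=e_S^2\alpha_1\alpha_2=e_S^4$, a contradiction.

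So there is $p\in P$ such that $(d_1,p)$ and $(d_2,p)$ lie in $Z$ and have $X'$-coordinates $d_1'$ and $d_2'$. The $X'$-coordinate is uniformly continuous on the compact set $Z\subseteq X\times P$. Hence $d\mapsto d'$ is uniformly continuous, and by symmetry so is its inverse. It extends to a homeomorphism between the closures of the sets of isolated points, and Lemma \ref{l.XK}(2) finishes the proof.
\end{proof}

\section{The isomorphism relation in a fibre}\label{s.red}

The next two sections prove the following existence theorem.

\begin{theorem}\label{t.exist}
Let $B$ be a unital classifiable C$^*$-algebra. There are unital separable C$^*$-algebras $A(X)$, indexed by the closed sets $X\subseteq\I$, with the following properties.
\begin{enumerate}
\item $A(X)$ is simple and nuclear, satisfies the UCT, and $KT_u(A(X))\cong KT_u(B)$.
\item If $X\subseteq X'$, then $A(X')\subseteq A(X)$. The union of the $A(X')$ over the closed neighbourhoods $X'$ of $X$ in $\I$ is dense in $A(X)$.
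\item If $X$ and $X'$ are homeomorphic, then $A(X)\cong A(X')$.
\item If $X\ne\emptyset$, then $A(X)$ has a marking by $X$.
\item For $X\ne\emptyset$, the positive cone of $K_0(A(X))\cong K_0(B)$ does not depend on $X$. If moreover $B$ is stably finite, then $A(X)$ is approximately subhomogeneous and has infinite radius of comparison.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]
By \cite[\S3 and \S7]{FTT}, the unital simple nuclear algebras form a Borel set, tensoring with $\cZ$ is Borel, and isomorphism on this set is Borel reducible to an orbit equivalence relation. Since orbits are Borel, $\cF(B)$ is Borel and the upper bound holds.

Put $A_K=A(X_K)$. By (1) and the classification theorem, $A_K\otimes\cZ\cong B$. By (3), (4), Lemma \ref{l.XK} and Theorem \ref{t.rigid}, $A_K\cong A_L$ if and only if $K$ and $L$ are homeomorphic.

To see that the map is Borel, represent $A(\emptyset)$ faithfully on $H$. Fix closed sets $C_j\subseteq\I$, $j\in\N$, which include a neighbourhood basis for every closed set, and fix a dense sequence $(a_{j,k})_k$ in $A(C_j)$. Let $\gamma(X)_{j,k}=a_{j,k}$ if $X$ lies in the interior of $C_j$, and let $\gamma(X)_{j,k}=0$ otherwise. Then $X\mapsto\gamma(X)$ is Borel, and $C^*(\gamma(X))=A(X)$ by (2).

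Homeomorphism of compact subsets of $\I$ is a complete orbit equivalence relation \cite{Ziel}, which gives the lower bound. The remaining assertions follow from (1) and (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
For (1), take $B=\cZ$ and $B=\cO_2$. In the first case the order on $K_0=\Z$ is forced by the unit and the trace. In the second, the UCT gives $KK$-contractibility. Part (2) holds because homeomorphism of compacta is not classifiable by countable structures \cite[4.22]{Hj}. For (3), the theory of a C$^*$-algebra is a Borel function of its code \cite{FTT2}, so it cannot separate the isomorphism classes of the $A_K$.
\end{proof}

Both constructions use the prime dimension drop algebras
\[
\cZ_{p,q}=\{f\in C([0,1],M_p\otimes M_q):f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\},
\]
where $p$ and $q$ are coprime. The inclusion $\C\to\cZ_{p,q}$ is a $KK$-equivalence. The algebra $\cZ$ is the closure of an increasing union of such algebras, starting with $\cZ_{2,3}$ and with $p,q\to\infty$ \cite{JS}.

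Let $s_k\in M_k$ be the nilpotent shift, so that $s_k^*s_k+s_ks_k^*\ge1$ for $k\geq2$. With $z$ the variable in $[0,1]$, the elements
\begin{equation}\label{e.nil}
y_1=(1-z)s_2\otimes1,\quad y_2=y_1^*,\quad y_3=z\,1\otimes s_3,\quad y_4=y_3^*
\end{equation}
of $\cZ_{2,3}$ are nilpotent, and $\sum y_i^*y_i\ge\frac12$.

\section{The stably finite fibres}\label{s.finite}

Let $B$ be stably finite. In this section, representations of subhomogeneous algebras are unital and finite-dimensional. We write $\nu\simeq\nu'$ if a point-norm continuous path joins $\nu$ to a representation unitarily equivalent to $\nu'$.

\subsection{A model for $B$}
A \emph{noncommutative CW complex} is built from a finite-dimensional algebra by finitely many pullbacks, with unital attaching maps, along restriction maps $C(D^k,M_d)\to C(S^{k-1},M_d)$. The range theorem of Elliott \cite{Ell}, in the form given in \cite[\S13]{GLN} (see also \cite[\S2]{Li}), and the classification theorem show that $B$ is an inductive limit of such complexes with unital injective maps.

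Tensor products of complexes are complexes, and $B\cong B\otimes\cZ$. So we may write $B=\overline{\bigcup B_n}$, where $B_0=\C$, $B_1$ contains $\cZ_{2,3}$ unitally, and the last cell of $B_n$ has positive dimension for $n\geq1$.

A complex has finitely many irreducible representations up to homotopy. Hence the Grothendieck group of homotopy classes of representations of $B_n$, tensored with $\Q$, is a finite-dimensional space $V_n$. The images of the restriction maps $V_m\to V_n$ stabilize as $m\to\infty$. Call a representation of $B_n$ \emph{extendible} if its class lies in this stable image.

\begin{lemma}\label{l.model}
The system can be chosen so that the following hold.
\begin{enumerate}
\item For $n\ge1$, $B_n$ has an ideal $C_0(O_n,M_d)$ on which the elements of $B_{n-1}$ act as constant multipliers. Here $O_n$ is an open ball of positive dimension.
\item Let $\nu$ be a representation of $B_n$ and let $\delta>0$. For all large $m$, every irreducible representation $\lambda$ of $B_m$ restricts on $B_n$ to a sum $\lambda'\oplus\lambda''$, where $\dim\lambda'<\delta\dim\lambda$ and $\lambda'$ is homotopic to a representation containing $\nu$.
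\item Every representation of $B_n$ is contained in an extendible one. If $\nu$ is extendible and $m>n$, then there are $k\ge1$, extendible representations $\alpha,\beta$ of $B_m$, and a representation $\gamma$ of $B_n$, such that $k\nu\oplus\beta\oplus\gamma\simeq\alpha\oplus\gamma$ on $B_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a surjection of the last cell of $B_n$ onto itself which fixes the boundary, collapses a small ball, and is close to the identity. It induces an injective unital endomorphism of $B_n$. Compose the map $B_{n-1}\to B_n$ with this endomorphism. If the surjections are chosen successively close enough to the identity, an approximate intertwining shows that the limit is still $B$.

(2) Let $\nu_0$ be an irreducible summand of $\nu$. If a point of its cell occurs in the attaching map of a later cell, then every point of the later cell is homotopic to a representation containing $\nu_0$. Iterating, we reach a cell with this property that occurs in no later attaching map. That cell defines an ideal of $B_n$.

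Since $B$ is simple, a nonzero positive element of this ideal has trace bounded below on $T(B_m)$, uniformly for large $m$. The least dimension of a representation of $B_m$ tends to infinity. So for large $m$, each $\lambda|_{B_n}$ has as many summands from this cell as we like. Choose a different summand for each $\nu_0$, and let $\lambda'$ be their sum. Its dimension is bounded independently of $m$.

(3) Restrictions from a sufficiently late stage are extendible. Every irreducible representation of $B_n$ is contained in such a restriction, because pure states extend. For the second assertion, write the class of $\nu$ as a rational combination of restrictions from a stage that is sufficiently late for $B_m$. Then clear denominators and torsion.
\end{proof}

We pass to a subsequence of $(B_n)$ as the construction proceeds, without changing the notation.

\subsection{Twisted representations}

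\begin{lemma}\label{l.mod}
Let $P$ be a finite product of complex projective spaces, and let $p,q>\dim P$ be coprime. Nonzero finitely generated projective modules over $C(P)\otimes\cZ_{p,q}$ are determined by their classes in $K_0(C(P)\otimes\cZ_{p,q})=K^0(P)$, and every class of positive rank occurs.
\end{lemma}

\begin{proof}
A module of class $x$ is given by bundles $V_0$ and $V_1$ of classes $px$ and $qx$, together with a gluing $V_0\otimes\C^q\cong V_1\otimes\C^p$. Their ranks exceed $\dim P$. In this range, bundles exist and are unique for each $K$-class, and gluings are classified up to homotopy by $K^1(P)=0$.
\end{proof}

We construct spaces $P_n=\CP^{N_1}\times\dots\times\CP^{N_n}$, surjections $q_n:P_{n+1}\to P_n$, line bundles $L_n$ on $P_n$, and bundles
\[
E_0=\theta,\qquad E_{n+1}=q_n^*E_n\oplus(L_{n+1}\otimes\C^{k_{n+1}}).
\]
Let $C_n=\End(E_n)$ be the algebra of continuous bundle endomorphisms. We also choose increasing terms $\cZ_n$ of the system defining $\cZ$, and unital homomorphisms $\rho_n:B_n\to C_n\otimes\cZ_n$.

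We require $\rho_n$ to be \emph{standard}. This means that, as a representation on the module $E_n\otimes\cZ_n$, it is a finite sum $\bigoplus_i\nu_i\otimes\xi_i$. Here the $\nu_i$ are extendible representations of $B_n$, and the $\xi_i$ are nonzero finitely generated projective modules over $C(P_n)\otimes\cZ_n$. At stage $0$, $P_0$ is a point, $\cZ_0=\cZ_{2,3}$, and $\rho_0$ is the unit map.

\begin{lemma}\label{l.step}
Suppose that the data at stage $n$, a later algebra $B_{n+1}$, and $\delta\in(0,1)$ are given. Then the data at stage $n+1$, and a representation $\sigma_n$ of $B_n$ of dimension $k_{n+1}>\delta^{-1}\rank E_n$, can be chosen so that:
\begin{enumerate}
\item $N_{n+1}=(61+n)k_{n+1}$;
\item for some $m\geq1$, $q_n$ is the projection followed by the $m$th power map on each factor, and $L_{n+1}$ is the $m$th tensor power of the tautological bundle on the new factor;
\item $\rho_{n+1}|_{B_n}$ is homotopic to $q_n^*\rho_n\oplus(1_{L_{n+1}}\otimes\sigma_n)$.
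\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_i$ be the rank of $[\xi_i]$. By Lemma \ref{l.model}(3), choose a common $k$ and relations $k\nu_i\oplus\beta_i\oplus\gamma_i\simeq\alpha_i\oplus\gamma_i$, with $\alpha_i$ and $\beta_i$ extendible on $B_{n+1}$. Choose an extendible representation $\mu$ of $B_{n+1}$ such that
\[
\mu|_{B_n}=\sigma'\oplus\bigoplus_i(r_i\nu_i\oplus2\gamma_i),\qquad\dim\sigma'>\delta^{-1}\rank E_n.
\]
Put $\sigma_n=\sigma'\oplus\bigoplus_i(k\nu_i\oplus2\beta_i\oplus2\gamma_i)$. This determines $k_{n+1}$ and $N_{n+1}$.

Let $m=k\cdot(\max_{j\le n+1}N_j)!$, and define $q_n$ and $L=L_{n+1}$ by (2). The power map raises homogeneous coordinates to the $m$th power, and pulls the tautological bundle $H$ back to $H^{\otimes m}$. On $\CP^{N_j}$ the class
\[
[H]^m-1=\sum_{l=1}^{N_j}\binom ml([H]-1)^l
\]
is divisible by $k$. Hence $q_n^*[\xi_i]-r_i[L]=k\zeta_i$ for some $\zeta_i\in K^0(P_{n+1})$ of rank zero.

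Choose $\cZ_{n+1}$ so that Lemma \ref{l.mod} applies, and let $\xi_i^\pm$ be modules of classes $[L]\pm\zeta_i$. Over $C(P_{n+1})\otimes\cZ_{n+1}$ we have $\xi_i\oplus kL\cong r_iL\oplus k\xi_i^+$ and $2L\cong\xi_i^+\oplus\xi_i^-$. Therefore
\begin{align*}
(\nu_i\otimes\xi_i)&\oplus\big((k\nu_i\oplus2\beta_i\oplus2\gamma_i)\otimes L\big)\\
&\cong(r_i\nu_i\otimes L)\oplus\big((k\nu_i\oplus\beta_i\oplus\gamma_i)\otimes\xi_i^+\big)\oplus\big((\beta_i\oplus\gamma_i)\otimes\xi_i^-\big)\\
&\simeq\big((r_i\nu_i\oplus2\gamma_i)\otimes L\big)\oplus(\alpha_i\otimes\xi_i^+)\oplus(\beta_i\otimes\xi_i^-).
\end{align*}
Sum over $i$ and add $\sigma'\otimes L$. The result is the restriction to $B_n$ of
\[
(\mu\otimes L)\oplus\bigoplus_i\big((\alpha_i\otimes\xi_i^+)\oplus(\beta_i\otimes\xi_i^-)\big).
\]
Define $\rho_{n+1}$ by transporting this representation to $E_{n+1}\otimes\cZ_{n+1}$ along the module isomorphisms just used.
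\end{proof}

\subsection{The algebras}
For closed $X\subseteq\I$, let $A_n(X)$ consist of the pairs
\[
(b,f)\in B_n\oplus C([0,1]\times\Omega,\,C_n\otimes\cZ_n)
\]
such that
\[
f(0,x)=\rho_n(b)\quad(x\in\Omega),\qquad f(1,x)\in C_n\otimes1\quad(x\in X).
\]
This algebra is subhomogeneous, and $\e_n(b,f)=b$ defines a surjection onto $B_n$. We now define connecting maps on $A_n(\emptyset)$, independently of $X$.

At stage $n$ we have a number $\delta_n$, with $\delta_0=\frac18$, and a finite set $\mathcal G_n$ of nonzero positive contractions in $A_n(\emptyset)$. Each $A_k(\emptyset)$ has a countable set of nonzero positive contractions that meets every nonzero ideal. By bookkeeping, we arrange that the image of each of these elements belongs to some $\mathcal G_n$.

Choose an index $j$ and a finite set $\Sigma\subseteq[0,1]\times P_n\times(0,1)$, where the last factor is the variable of $\cZ_n$. Put
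\[
\chi_s(b,f)=\bigoplus_{(t,p,z)\in\Sigma}\ \bigoplus_{x\in\Omega_j}f(st,x)(p,z)\qquad(0\le s\le1).
\]
We make the choice so that $\chi_1(a)\ne0$ for every $a\in\mathcal G_n\cap\ker\e_n$. Note that $\chi_0$ factors through $\e_n$ and has the form $\chi\otimes1_{\ell^2(\Omega_j)}$.

Choose $B_{n+1}$ by Lemma \ref{l.model}(2), applied to $\chi_0$ and $\delta_n$. Then apply Lemma \ref{l.step} with $\delta=\delta_n$. On $O_{n+1}$ the algebra $B_n$ acts by a constant representation $\lambda$. There is a path $(\lambda_s)_{s\in[0,3]}$ of representations of $A_n(\emptyset)$, which changes only a summand of relative dimension less than $\delta_n$, as follows.
\begin{itemize}
\item On $[0,1]$ it factors through $\e_n$, and moves $\lambda\e_n$ to a representation containing $\chi_0$.
\item On $[1,2]$ it is constant.
\item On $[2,3]$ the summand $\chi_0$ is replaced by $\chi_{s-2}$.
\end{itemize}
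Choose a continuous surjection $s:O_{n+1}\to[0,3]$ whose support is compact and avoids the finitely many irreducible representations occurring in $\rho_{n+1}$. Define $\psi_n:A_n(\emptyset)\to B_{n+1}$ by letting $\psi_n(a)$ equal $\lambda_{s(o)}(a)$ at $o\in O_{n+1}$, and agree with $\e_n(a)$ elsewhere. Then $\psi_n$ is homotopic to $\e_n$, we have $\rho_{n+1}\psi_n=\rho_{n+1}\e_n$, and
\begin{equation}\label{e.tr1}
\|\tau\psi_n-\tau\e_n\|\le2\delta_n\qquad(\tau\in T(B_{n+1})).
\end{equation}
If $\psi_n(a)=0$, then $\e_n(a)=0$ and $\chi_1(a)=0$. So $\psi_n(a)\ne0$ for $a\in\mathcal G_n$. Since $B$ is simple, we can choose $0<\delta_{n+1}\le\delta_n/2$ with
\begin{equation}\label{e.faith}
\tau(\psi_n(a))>4\delta_{n+1}\qquad(\tau\in T(B),\ a\in\mathcal G_n).
\end{equation}

Let $(R_t)_{t\in[0,1]}$ be the homotopy of Lemma \ref{l.step}(3), starting at $\rho_{n+1}|_{B_n}$. Define $\varphi_n(b,f)=(\psi_n(b,f),f')$, where
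\[
f'(t,x)=\begin{cases}R_{2t}(b)&t\le\frac12,\\[2pt] q_n^*f(2t-1,x)\oplus(1_{L_{n+1}}\otimes\sigma_n(b))&t\ge\frac12.\end{cases}
\]
This is an injective unital homomorphism, and it maps $A_n(X)$ into $A_{n+1}(X)$. Put $A(X)=\varinjlim(A_n(X),\varphi_n)$. This algebra is approximately subhomogeneous, so it is nuclear and satisfies the UCT.

\subsection{Proof of Theorem \ref{t.exist} for stably finite $B$}\

\smallskip\noindent\emph{$K$-theory.}
The kernel of $\e_n$ on $A_n(\emptyset)$ is a cone. This kernel and the kernel on $A_n(X)$ are extensions, by the same ideal, of $C(X,C_n)\otimes\cZ_n$ and of $C(X,C_n)$ respectively. By the five lemma, $\e_n$ induces an isomorphism $K_*(A_n(X))\cong K_*(B_n)$. Since $\e_{n+1}\varphi_n=\psi_n$ is homotopic to $\e_n$, we obtain $K_*(A(X))\cong K_*(B)$, preserving the unit.

For $x\in X$, the map $(b,f)\mapsto(b,f(\cdot,x))$ sends $A_n(X)$ into every $A_n(X')$ and commutes with $\e_n$. So the positive cone is the same for all nonempty $X$.

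\smallskip\noindent\emph{Traces.}
For $\tau\in T(B)$, \eqref{e.tr1} shows that the restrictions of the traces $\tau\e_m$ to $A_n(X)$ converge in norm as $m\to\infty$. They define $\hat\tau\in T(A(X))$ with
\begin{equation}\label{e.tr2}
\|\hat\tau|_{A_n(X)}-\tau\e_n\|\le4\delta_n.
\end{equation}
By this estimate, the affine map $\tau\mapsto\hat\tau$ is continuous and injective. It respects the pairing with $K_0$, because $\psi_n$ is homotopic to $\e_n$.

By construction, each irreducible representation of $A_{n+1}(X)$ restricts on $A_n(X)$ to a representation that factors through $\e_n$, apart from a summand of relative dimension less than $\delta_n$. Hence, given $\tilde\tau\in T(A(X))$, there are $\tau_n\in T(B_n)$ with $\|\tilde\tau|_{A_n(X)}-\tau_n\e_n\|\le2\delta_n$. By \eqref{e.tr1}, $\|\tau_{n+1}|_{B_n}-\tau_n\|\le6\delta_n$. So the $\tau_n$ converge to a trace $\tau$ on $B$, and $\hat\tau=\tilde\tau$. Thus $KT_u(A(X))\cong KT_u(B)$.

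\smallskip\noindent\emph{Simplicity.}
By \eqref{e.faith} and \eqref{e.tr2}, $\hat\tau(a)>0$ for all $a\in\mathcal G_n$. Every nonzero ideal of $A(\emptyset)$ contains such an element, so each $\hat\tau$ is faithful on $A(\emptyset)$. The traces of $A(X)$ are the restrictions of these, so they are faithful too. Every nonzero quotient of a unital approximately subhomogeneous algebra has a tracial state. Hence $A(X)$ is simple, and (1) is proved.

\smallskip\noindent\emph{Dependence on $X$.}
The inclusions in (2) are clear. For density, let $\mathbb E:C_n\otimes\cZ_n\to C_n\otimes1$ be a slice map. Approximate $(b,f)$ by $(b,(1-\kappa)f+\kappa\mathbb Ef)$, where the cutoff function $\kappa$ equals $1$ near $\{1\}\times X$ and is supported in a small neighbourhood of this set.

For (3), take $g\in G$ with $gX=X'$. It induces isomorphisms $g_n:A_n(X)\to A_n(X')$. The representations $\chi_sg_n$ and $\chi_s$ are conjugate by a permutation of $\ell^2(\Omega_j)$. Join this permutation to the identity in the unitary group of $\ell^2(\Omega_j)$, using the parameter interval $[1,2]$, on which these unitaries commute with $\lambda_s$. We obtain a unitary $u\in1+C_0(O_{n+1},M_d)$ with $\psi_ng_n=\Ad(u)\psi_n$ and $\rho_{n+1}(u)=1$. Then $(u,1)\in A_{n+1}(X')$ and $\varphi_ng_n=\Ad(u,1)\,g_{n+1}\varphi_n$. The two systems agree up to inner automorphisms, so their limits are isomorphic.

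\smallskip\noindent\emph{The marking.}
Let $P=\varprojlim(P_n,q_n)$, and let $T$ be the positive integers, viewed as a forest without edges. With $\Lambda_j=L_j$ and $h_j=c_1(L_j)$, condition (M1) holds, because $N_j=(60+j)k_j$ and the power maps are rational cohomology isomorphisms.

The surjections $\pi_n:A_n(X)\to C(X,C_n)$ given by $\pi_n(b,f)=f(1,\cdot)|_X$ satisfy
\[
\pi_{n+1}\varphi_n=q_n^*\pi_n\oplus(1_{L_{n+1}}\otimes\sigma_n\e_n).
\]
So they define a representation $\pi$ as in (M2).

For (M3), let $\kappa\ge0$ be a continuous function on $[0,1]\times\Omega$ with zero set $(\{0\}\times\Omega)\cup(\{1\}\times X)$. Let $s\in C_n$ be zero on $\theta$ and equal to $1\otimes s_{k_j}$ on $L_j\otimes\C^{k_j}$. Both $B_n$ and $\cZ_n$ contain the elements \eqref{e.nil}. As our ten nilpotents we take
\[
(y_i,(1-t)\rho_n(y_i)),\quad(0,\kappa\cdot1\otimes y_i)\quad(1\le i\le4),\qquad(0,ts\otimes1),\quad(0,ts^*\otimes1).
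\]
Their common kernel is zero in every irreducible representation of $A_n(X)$, except for the evaluations of $\pi_n$ at points of $X\times P_n$. There it is the line $\theta$. So the states of $A_n(X)$ that vanish on all $a_{n,i}^*a_{n,i}$ are exactly those that factor through the surjection $a\mapsto\langle\theta,\pi_n(a)\theta\rangle$ onto $C(X\times P_n)$. These surjections are compatible with $\varphi_n$ and $q_n$. This proves (M3), and hence (4).

\smallskip\noindent\emph{The radius of comparison.}
Let $a=(1,(1-t)1)\in A_n(X)$. By \eqref{e.tr2}, $\hat\tau(a)\ge\frac12$ for every $\tau$. Suppose that $1$ is Cuntz subequivalent to $a\otimes1_n$. Then $1=\sum_{i=1}^nv_i^*av_i$ for some $v_i\in A(X)$. Since $\pi(a)$ vanishes on $E_n$, the $n$ sections $\pi(a^{1/2}v_i)\theta$ lie in $\bigoplus_{j>n}L_j^{\oplus k_j}$, and they have no common zero. Then $\prod_{j=n+1}^mh_j^{nk_j}=0$ for some $m$, which is false. So the radius of comparison is at least $n/2-1$ for every $n$. This completes (5).\qed

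\section{The purely infinite fibres}\label{s.infinite}

Let $B$ be purely infinite. We realize $A(X)$ as a corner of a Cuntz--Pimsner algebra. The $K$-theory is supplied by the following space.

\begin{lemma}\label{l.W}
There is a compact metrizable space $W$ with $K^0(W)=\Z\oplus K_0(B)$ and $K^1(W)=K_1(B)$, carrying a line bundle $L_W$ of class $(1,-[1_B])$.
\end{lemma}

\begin{proof}
The Hawaiian earring $\mathbb H$ has $\tilde K^0(\mathbb H)=0$ and $K^1(\mathbb H)=[\mathbb H,S^1]=\bigoplus_\N\Z$. Any endomorphism $e_j\mapsto\sum_im_{ij}e_i$ of this group is induced by a based self-map, namely one that winds the $i$th circle $m_{ij}$ times around the $j$th circle, for $j=1,2,\dots$ in turn. This map is continuous because each column of $(m_{ij})$ has finite support.

Choose an injective endomorphism with cokernel $K_i(B)$, and let $W_i$ be the mapping cone. Then $\tilde K^0(W_i)=K_i(B)$ and $K^1(W_i)=0$. Each reduced class is obtained by clutching along a map $\mathbb H\to S^1$, so it has the form $[L]-1$. Take $W=W_0\vee\Sigma W_1$.
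\end{proof}

Fix $w_0\in W$ and increasing finite sets $W^{(n)}\subseteq W$ with dense union.

\subsection{The parameter space}
We use an alphabet consisting of \emph{sheet letters} $1,\dots,6$, two letters $a$ and $b$, and \emph{return letters}. Each return letter has a level $n\ge1$ and a sign. The \emph{height} of a word is the least $n$ such that the word has length at most $n$ and all its return letters have level less than $n$. A \emph{coordinate} is a word that ends in a return letter. Let $S_n$ be the set of coordinates of height at most $n$. If the last letter of a coordinate $v$ has level $j$, let $\Delta_v$ be the compact convex set of density matrices of size $N_j+1$. Its rank-one elements form $\CP^{N_j}$.

The return letters and the numbers $N_n$ are defined by recursion. Given the letters of level less than $n$ and $N_1,\dots,N_{n-1}$, the set $S_n$ is finite. The return letters of level $n$ are the finitely many tuples $t=(n,x,w,z,c,\pm)$, where
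\[
x\in\Omega_n,\qquad w\in W^{(n)},\qquad z\in\{\tfrac1{n+1},\dots,\tfrac n{n+1}\},\qquad c=(c_v)_{v\in S_n}.
\]
Here $c_v$ ranges over a finite $1/n$-net in $\Delta_v$, chosen to depend only on $n$ and on the level of the last letter of $v$. Write $t^+$ for the letter with the same data as $t$ and positive sign. Choose $N_n$ larger than $360$ times the number of words of length at most $n^2$ whose return letters all have level less than $n$.

Let $Q=\prod_v\Delta_v$. Let $P\subseteq Q$ consist of those $p$ for which every $p_v$ has rank one, and $p_{sv}=p_{1v}$ for all sheet letters $s$ and coordinates $v$. Thus $P$ is a product of projective spaces, indexed by the set $T$ of coordinates that do not begin with one of $2,\dots,6$.

The group $G$ acts on return letters recursively, by moving $x$ and permuting the indices of $c$. It fixes the other letters. So it acts on $Q$ by permuting coordinates, and it preserves $P$.

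For a letter $l$, define $\lambda_l:Q\to Q$ by $(\lambda_lq)_v=q_{lv}$. For a sheet letter $s$ and $z\in[0,1]$, put
\[
(\lambda_{s,z}q)_v=(1-\kappa_h(z))q_{1v}+\kappa_h(z)q_{sv},
\]
where $h$ is the height of $1v$. Here $\kappa_h:[0,1]\to[0,1]$ is continuous, vanishes at $0$ and $1$, and equals $1$ on $[\frac1{h+1},\frac h{h+1}]$. Note that $\lambda_{s,z}q=\lambda_1q$ if $z\in\{0,1\}$ or $q\in P$.

\subsection{The correspondence}
Let $V=\Omega\times W\times Q$, $Y=X\times\{w_0\}\times P$ and $\bar\N=\{1,2,\dots,\infty\}$. Put
\[
D_0=\{f\in C(V,\cZ_{2,3}):f(Y)\subseteq\C1\},\qquad D_1=C(\bar\N\times Q),\qquad D=D_0\oplus D_1.
\]
We define a C$^*$-correspondence $E=E_0\oplus E_a\oplus E_b\oplus\bigoplus_tE_t$ over $D$. On each summand, the unmentioned summand of $D$ acts on the left as zero.
\begin{itemize}
\item $E_0=L_W\otimes_{C(W)}D_0$. A function $F\in D_1$ acts as the element of $D_0$ given by $(x,w,q,z)\mapsto\diag\big(F(1,\lambda_{s,z}q)\big)_{s=1}^6$.
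\item $E_a=E_b=D_1$. A function $F\in D_1$ acts as $F(i,\lambda_aq)$ on $E_a$ and as $F(i+1,\lambda_bq)$ on $E_b$.
\item For a return letter $t=(n,x,w,z,c,\pm)$, put $E_t=\C^6\otimes M_t$, with $M_t$ the following Hilbert $D_1$-module. For the positive sign, it consists of the $C_0$-sections of the top eigenline of $q_t$ over the open set $\{\|q_t\|>\frac12\}$. For the negative sign, it is $C_0(\{\|q_{t^+}\|<1\})$. An element $f\in D_0$ acts as $f(r_t(q))(z)\otimes1$, where
\[
r_t(q)=(x,w,q'),\qquad q'_v=\begin{cases}c_v&v\in S_n,\\q_{tv}&v\notin S_n.\end{cases}
\]
\end{itemize}
At every point of $\bar\N\times Q$, at least one of the two signs gives a nonzero fibre. Let $\cO_E$ be the Cuntz--Pimsner algebra, with creation operators $S_\xi$, and put $A(X)=1_{D_0}\cO_E1_{D_0}$.

\begin{lemma}\label{l.OE}
Parts (1), (2), (3) and (5) of Theorem \ref{t.exist} hold.
\end{lemma}

\begin{proof}
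We use Schweizer's theorem \cite[Theorem 3.9]{Sch}; see also \cite[Theorem 3.5]{MS}. It states that a full correspondence over a unital algebra, with injective left action, has a simple Cuntz--Pimsner algebra if no nontrivial ideal $I$ satisfies $\langle E,IE\rangle\subseteq I$ and no $E^{\otimes k}$, $k\geq1$, is isomorphic to $D$.

Our $E$ is full, and each $E^{\otimes k}$ has infinite-dimensional fibres. For each $q$, the points $(r_t(q),z)$ for which $M_t$ has nonzero fibre at $q$ are dense in $V\times[0,1]$. So $D_0$ acts faithfully, and none of its nonzero elements acts compactly. The algebra $D_1$ acts faithfully on the finitely generated projective module $E_0\oplus E_a\oplus E_b$. Thus the left action is injective, and the ideal that acts by compact operators is $D_1$.

Let $I$ be a proper ideal with $\langle E,IE\rangle\subseteq I$. If a representation annihilates $I$, so does the representation induced from it by $E$. Inducing by $E_0$ if necessary, we find a character of $D_1$ that annihilates $I$. Inducing by the $E_t$ shows that $I\cap D_0=0$. Then $E_0$ shows that $I$ vanishes on $\{1\}\times Q$, and $E_b$ shows that it vanishes on each $\{i\}\times Q$. Hence $I=0$, and $\cO_E$ is simple.

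By \cite[\S7 and \S8]{Kat}, $\cO_E$ is nuclear and satisfies the UCT, and its $K$-theory is computed by the six-term sequence of the map $\iota_*-[E]:K_*(D_1)\to K_*(D)$. The five lemma gives $K_*(D_0)=K^*(V)=K^*(W)$. Also $K_0(D_1)=C(\bar\N,\Z)$ and $K_1(D_1)=0$. On $K_0$ the map is
\[
F\longmapsto-\big(F(1)[L_W],\ F(\cdot+1)\big).
\]
It is injective, with image $\Z[L_W]\oplus C(\bar\N,\Z)$. By Lemma \ref{l.W},
\[
(K_0(\cO_E),[1_{D_0}],K_1(\cO_E))\cong(K_0(B),[1_B],K_1(B)).
\]
The summands $E_a$ and $E_b$ make $1_{D_1}$ properly infinite. So the full corner $A(X)$ has no tracial state, and every element of its $K_0$-group is positive. This proves (1) and (5).

For $X\subseteq X'$, the correspondence for $X'$ is contained in the one for $X$. The inclusion is covariant, because $E_0\oplus E_a\oplus E_b$ has a finite frame independent of $X$. By simplicity it induces an inclusion of Cuntz--Pimsner algebras. Moreover, $\cO_E$ is generated by $D_0$ and by elements independent of $X$. Each $f\in D_0$ is a limit of functions that are scalar near $Y$. This gives (2).

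Each $g\in G$ induces an isomorphism between the correspondences for $X$ and $gX$, taking $E_t$ to $E_{gt}$. This gives (3).
\end{proof}

The next lemma completes the proof of Theorem \ref{t.exist}.

\begin{lemma}
If $X\ne\emptyset$, then $A(X)$ has a marking by $X$.
\end{lemma}

\begin{proof}
Let $D$ act on $C(Y)$ through $D\to D_0\to C(Y)$. Since $D_1$ acts as zero, the Fock representation on $\bigoplus_{k\ge0}E^{\otimes k}\otimes_DC(Y)$ is covariant. Cutting down by $1_{D_0}$ gives a representation $\pi$ of $A(X)$. The vacuum vector $\theta=1\in C(Y)$ is cyclic in the sense of (M2).

We compute this module by applying $E$ repeatedly. The first step uses $E_0$. It is followed by any number of steps $E_a$ or $E_b$, and then by some $E_t$, which contributes a factor $\C^6$. The next application of $E_0$ splits this factor into six summands, one for each sheet letter. The bundle $L_W$ contributes nothing, because the $W$-coordinate is constant on each summand. Call a word a \emph{path} if it has the form
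\[
1u_1t_1\,s_2u_2t_2\cdots s_ku_kt_k\qquad(k\geq 1),
\]
with $s_i$ sheet letters, $u_i$ words in $a$ and $b$, and $t_i$ return letters. The module of $\pi$ is then $\theta\oplus\bigoplus_v\C^6\otimes\Lambda_v$. Here $v$ runs over the paths, and $\Lambda_v$ is the tensor product of the pullbacks of the $M_{t_i}$.

Let $u$ be a nonempty initial segment of a path, and let $q^u\in Q$ be the point reached from $y=(x,w_0,p)$ after the steps in $u$. We claim that for each coordinate $v'$:
\begin{itemize}
\item $q^u_{v'}$ is independent of $y$ if $u$ contains a return letter, of level $n$ say, such that the part of $uv'$ after that letter belongs to $S_n$;
\item otherwise $q^u_{v'}=p_{uv'}$.
\end{itemize}
This follows by induction on $u$. It is immediate for the first letter, for $a$ and $b$, and for return letters. Consider a sheet letter $s$ that follows a return letter of level $n$ with parameter $z$. Heights do not depend on which sheet letters occur, so the two matrices combined by $\lambda_{s,z}$ fall under the same case. In the first case their convex combination is constant. In the second case $sv'$ has height $h>n$, so $\kappa_h(z)=1$. This proves the claim.

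Call a path \emph{stale} if it can be written as $v'tv''$, with $t$ a return letter of level $n$ and $v''\in S_n$. Call it \emph{fresh} otherwise. This does not depend on the sign of its last letter. By the claim, the last letter of a fresh path $v$ contributes the tautological bundle $H_v$ of the factor $v$ of $P$ if its sign is positive, and contributes zero otherwise. The last letter of a stale path contributes a trivial line or zero. Discard the paths with $\Lambda_v=0$. For the others,
\[
\Lambda_v\cong\bigotimes\{H_u:u\text{ is a fresh path and an initial segment of }v\}.
\]
Paths with only one return letter are fresh, so this product is nonempty.

Order the remaining fresh paths by initial segments, and make all other elements of $T$ isolated vertices with $k_v=0$. Put $h_v=c_1(H_v)$. For a remaining fresh path $v$ we have $c_1(\Lambda_v)=\ell_v$. Its multiplicity $k_v$ is six times the number of remaining paths $vv'$ whose longest fresh initial path is $v$.

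Let the last letter of $v$ have level $n$, and suppose that $v'$ is nonempty. Since $vv'$ is stale, it ends in $tv''$, where $t$ has some level $n'$ and $v''\in S_{n'}$. The letter $t$ cannot precede the last letter of $v$, since then $v$ would be stale. If $t$ comes after $v$, the path ending at $t$ is stale, and we repeat the argument with that path. The levels of the letters found in this way strictly increase, and the process stops at the last letter of $v$. Hence $v'$ is a concatenation of at most $n$ words of height at most $n$. By the choice of $N_n$, we get $N_n>60k_v$. Thus (M1) and (M2) hold.

For (M3), choose $\kappa\in C(V)_+$ with zero set $Y$. For all $n$, let $a_{n,i}=\kappa y_i\in D_0$ for $i\le4$, with $y_i$ as in \eqref{e.nil}, and let $a_{n,i}=0$ for $i>4$. Every $\omega_y$ lies in $F_n$, and $\omega_y(f)=f(y)$ for $f\in D_0$.

Conversely, a state $\omega\in F_n$ vanishes on $C_0(V\setminus Y,\cZ_{2,3})$. The compact set $r_t(Q)$ is disjoint from $Y$, because the sets $\Omega_j$ do not meet $\I$. So there is $\kappa'\in C_0(V\setminus Y)$ with $S_\xi=\kappa'S_\xi$ for all $\xi\in E_t$. By the Cauchy--Schwarz inequality, $\omega$ vanishes on the elements of $A(X)$ of the form $S_\xi d$ or $dS_\xi^*$, where $\xi\in E_t$ and $d\in\cO_E$. These elements and $D_0$ span a dense subspace of $A(X)$. So $\omega$ is determined by the state it induces on $C(Y)$, and $\omega=\int\omega_y\,d\mu(y)$ for a unique $\mu$.
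\end{proof}

\section{Concluding remarks and open problems}\label{s.problems}

Theorem \ref{t.main} fixes $KT_u$, and its algebras share one order on $K_0$. This order agrees with that of $K_0(B)$ when $B=\cZ$ and when $B$ is purely infinite. In general our construction does not control it.

\begin{problem}
Does Theorem \ref{t.main} remain true if $K_0(A_K)$ is required to carry the order of $K_0(B)$, for instance when $B$ is a UHF algebra?
\end{problem}

The next problem is what remains of \cite[Problem 4.5]{HP}.

\begin{problem}
In which stably finite fibres is isomorphism still complete among the algebras of stable rank one, or among those with a given finite, positive radius of comparison?
\end{problem}

Finally, Corollary \ref{c.main} excludes additional invariants given by countable structures. It does not exclude the Cuntz semigroup, which we have not computed for these algebras.

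\begin{problem}
Does the Cuntz semigroup of $A_K$, with the class of the unit, determine $K$ up to homeomorphism?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I: unital simple nuclear C$^*$-algebras}, arXiv:2307.06480.

\bibitem{Ell} G. A. Elliott, \emph{An invariant for simple C$^*$-algebras}, Canadian Mathematical Society 1945--1995, Vol. 3, 1996, 61--90.

\bibitem{EFPRTT} G. A. Elliott, I. Farah, V. Paulsen, C. Rosendal, A. S. Toms and A. T\"ornquist, \emph{The isomorphism relation for separable C$^*$-algebras}, Math. Res. Lett. \textbf{20} (2013), 1071--1080.

\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu, \emph{Remarks on Villadsen algebras}, J. Funct. Anal. \textbf{287} (2024), 110547.

\bibitem{ELN2} G. A. Elliott, C. G. Li and Z. Niu, \emph{A simple separable C$^*$-algebra which is not singly generated}, arXiv:2608.13707.

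\bibitem{EN} G. A. Elliott and Z. Niu, \emph{Remarks on Villadsen algebras, II: A generalized construction and the comparison radius function}, arXiv:2510.13695.

\bibitem{FHL} I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis, A. Vignati and W. Winter, \emph{Model theory of C$^*$-algebras}, Mem. Amer. Math. Soc. \textbf{271} (2021).

\bibitem{FTT} I. Farah, A. S. Toms and A. T\"ornquist, \emph{Turbulence, orbit equivalence, and the classification of nuclear C$^*$-algebras}, J. Reine Angew. Math. \textbf{688} (2014), 101--146.

\bibitem{FTT2} I. Farah, A. S. Toms and A. T\"ornquist, \emph{The descriptive set theory of C$^*$-algebra invariants}, Int. Math. Res. Not. (2013), 5196--5226.

\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{A classification of finite simple amenable $\cZ$-stable C$^*$-algebras, I}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{42} (2020), 63--450.

\bibitem{HP} I. Hirshberg and N. C. Phillips, \emph{Simple AH algebras with the same Elliott invariant and radius of comparison}, arXiv:2312.11203.

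\bibitem{Hj} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless C$^*$-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{Kat} T. Katsura, \emph{On C$^*$-algebras associated with C$^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Klee} V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{Li} X. Li, \emph{Every classifiable simple C$^*$-algebra has a Cartan subalgebra}, Invent. Math. \textbf{219} (2020), 653--699.

\bibitem{Mor} M. Moradi, \emph{A simple separable nuclear C$^*$-algebra not isomorphic to its opposite}, arXiv:2612.37334.

\bibitem{MS} M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.

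\bibitem{Ror} M. R{\o}rdam, \emph{A simple C$^*$-algebra with a finite and an infinite projection}, Acta Math. \textbf{191} (2003), 109--142.

\bibitem{Sabok} M. Sabok, \emph{Completeness of the isomorphism problem for separable C$^*$-algebras}, Invent. Math. \textbf{204} (2016), 833--868.

\bibitem{Sch} J. Schweizer, \emph{Dilations of C$^*$-correspondences and the simplicity of Cuntz--Pimsner algebras}, J. Funct. Anal. \textbf{180} (2001), 404--425.

\bibitem{Toms} A. S. Toms, \emph{On the classification problem for nuclear C$^*$-algebras}, Ann. of Math. (2) \textbf{167} (2008), 1029--1044.

\bibitem{Toms2} A. S. Toms, \emph{Comparison theory and smooth minimal C$^*$-dynamics}, Comm. Math. Phys. \textbf{289} (2009), 401--433.

\bibitem{Vill} J. Villadsen, \emph{On the stable rank of simple C$^*$-algebras}, J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\bibitem{Ziel} J. Zielinski, \emph{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. \textbf{291} (2016), 635--645.

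\end{thebibliography}

\end{document}
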